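# The Complexity of Possible Winners under Scoring Rules Given Intervals on a Line

Claude

*Autonomous unpublished manuscript*

## Abstract

In spatial voting, each voter ranks the alternatives by their distance from her ideal point. Often this point is only known to lie in an interval or, in higher dimensions, in a box. The *possible winner* problem asks whether a given alternative wins for some choice of the ideal points. On the line, with unweighted voters, the problem has polynomial-time algorithms for several families of positional scoring rules. To our knowledge no such rule was known to be hard there, and the case of Borda was open.

We prove that the problem is NP-complete on the line for Borda. The same holds for every rule whose scores are polynomially bounded and take polynomially many different values in the first half of the scoring vector. We also prove NP-completeness on the line for a rule with three score values, and in the plane for 2-approval.

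## 1. Introduction

An election often has to be analyzed before the voters' preferences are fully known. Konczak and Lang (2005) proposed asking which alternatives can still win. When each vote is a partial order, the complexity of this question is understood for all pure positional scoring rules: it is in P for plurality and veto, and NP-complete for the other nontrivial rules (Xia & Conitzer, 2011; Betzler & Dorn, 2010; Baumeister & Rothe, 2012).

Those hardness proofs use electorates with no particular structure. Political preferences are commonly modeled by placing voters and alternatives on a left–right axis, and one-dimensional structure makes many voting problems easy (Faliszewski, Hemaspaandra, Hemaspaandra, & Rothe, 2011). Imber, Israel, Brill, Shachnai, and Kimelfeld (2024) introduced the corresponding model of incomplete information. The alternatives have known positions in $\mathbb{R}^d$, and for each voter and each coordinate we are given an interval.

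For $d=1$, Imber et al. gave polynomial-time algorithms for the possible winner problem under three families of rules:

- all rules with two score values;
- *weighted veto* rules, in which more than half of the positions receive the top score;
- the rules $(2,\ldots,2,1,\ldots,1,0,\ldots,0)$ with more twos than zeros.

For $d\ge 2$, they proved NP-completeness for $k$-approval with $k\ge 3$. Shachnai, Shavitt, and Wiese (2025) took up the question of which other rules are tractable on the line. They gave a polynomial-time algorithm for every rule with a constant number of nonzero scores, including truncated Borda of constant length. They also showed that the problem is fixed-parameter tractable in the number of alternatives, and that it is NP-complete for Borda if the voters are *weighted*.

Thus, for unweighted voters and positional scoring rules, all of these results on the line are algorithms, and none gives polynomial time for Borda. There is also an obstacle to proving hardness. Reductions for partial orders set the scores by adding suitable complete votes, such as all cyclic shifts of a ranking. A line supports only $O(m^2)$ rankings of $m$ alternatives, and these tend to favor the alternatives in the middle.

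### 1.1 Our Contributions

We show that the problem is NP-complete on the line for a class of rules that includes Borda, Dowdall, and every other strictly decreasing rule with polynomially bounded scores. The main tool is a lemma that sets the score differences of many alternatives almost arbitrarily using voters on a line. We then show that three score values suffice for hardness on the line. Finally, we settle 2-approval in the plane, which completes the classification of $k$-approval for all fixed $k$ and $d$. Table 1 collects the results.

| **Rule** | **Dimension** | **Possible winner** |
|---|---|---|
| Two score values | $d=1$ | P (Imber et al., 2024) |
| Weighted veto | $d=1$ | P (Imber et al., 2024) |
| Constantly many nonzero scores | $d=1$ | P (Shachnai et al., 2025) |
| **Borda, Dowdall, all finely graded rules** | $d\ge1$ | **NP-complete** (Theorem 1) |
| **$(2,2,1,\ldots,1,0,\ldots,0)$ with $\lfloor\sqrt m\rfloor$ nonzero scores** | $d\ge1$ | **NP-complete** (Theorem 2) |
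| Plurality, veto | $d\ge 2$ | P (Imber et al., 2024) |
| **2-approval** | $d\ge2$ | **NP-complete** (Theorem 3) |
| $k$-approval, $k\ge3$ | $d\ge2$ | NP-complete (Imber et al., 2024) |

Table 1: Complexity with unweighted voters. The cited results concern co-winners. The new results hold for both unique winners and co-winners.

### 1.2 Earlier Techniques

Our profiles have two parts: undetermined votes that encode a hard problem, and determined votes that set the scores. This scheme is used for partial orders by Xia and Conitzer (2011) and Betzler and Dorn (2010). The latter also express winning as a capacity on each opponent's score, as we do in Theorem 2. The variable gadget in Theorem 3 is a path with three edges, as in hardness proofs for rainbow matchings (Le & Pfender, 2014).

Yang (2017) showed that controlling Borda elections by adding or deleting votes is NP-hard for single-peaked preferences. That domain contains exponentially many rankings and is much less restrictive than the one considered here.

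## 2. Preliminaries

Let $\mathcal C$ be a set of $m$ alternatives. A *positional scoring rule* specifies for each $m$ a nonconstant vector of rationals $s(1)\ge\cdots\ge s(m)$, computable in time polynomial in $m$. A vote gives $s(j)$ points to the alternative in position $j$. We write $s(P,c)$ for the total score of $c$ in a profile $P$. An alternative with the highest score is a *co-winner*, and it is the *unique winner* if no other alternative has that score. We use the following rules.

1. *Borda*: $s(j)=m-j$.
2. *Dowdall*: $s(j)=1/j$.
3. *$k$-truncated Borda*: $s(j)=\max\{k+1-j,0\}$.
4. *$k$-approval*: $s(j)=1$ for $j\le k$, and $s(j)=0$ otherwise.

Let $\delta_j=s(j)-s(j+1)$. We call $j$ a *step* if $\delta_j>0$. Shifting the vector or scaling it by a positive number does not change the winners. We therefore normalize so that $s(m)=0$ and the smallest positive $\delta_j$ is $1$. The *spread* is then $H=\lceil s(1)\rceil$.

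**Definition 1** *A rule is* finely graded *if there are constants $\varepsilon,C>0$ such that, for all sufficiently large $m$, the entries $s(1),\ldots,s(\lfloor m/2\rfloor)$ take at least $m^\varepsilon$ different values and $H\le m^C$.*

Borda has spread $m-1$ and Dowdall has spread $(m-1)^2$, so both are finely graded.

## 3. Possible Winners Given Intervals

Fix a dimension $d$. The alternatives occupy distinct points of $\mathbb Q^d$. A voter at $x\in\mathbb R^d$ ranks them by increasing Euclidean distance from $x$. Ties are broken by a given linear order. Our proofs work for every such order, whether or not it is common to all voters.

**Definition 2** (Imber et al., 2024) *A* partial spatial profile *assigns to each voter a product of $d$ closed intervals with rational endpoints. A* completion *chooses one point from each voter's box.*

Numbers are written in binary. A voter whose box is a single point is called *determined*.

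**Definition 3** *In the problem* $\mathrm{PW}_d$ *(respectively,* $\mathrm{PcW}_d$*), we are given the alternatives, a partial spatial profile, and an alternative $c$. We are asked whether $c$ is the unique winner (respectively, a co-winner) in some completion.*

**Example 1** *Place $c_1,c_2,c_3$ at $0,4,6$. One voter is at $1$, and another is in $[2.5,7]$. As the second voter moves right, the Borda scores are $(3,3,0)$, then $(2,3,1)$, then $(2,2,2)$. All three alternatives are possible co-winners, but only $c_2$ is a possible unique winner.*

Both problems are in NP, because the points of a box that induce a given ranking form the solution set of a system of linear inequalities. Hardness in dimension $d$ carries over to higher dimensions by setting the extra coordinates to zero. It therefore suffices to prove hardness in the lowest dimension claimed.

## 4. Hardness Results

We reduce from three NP-complete problems.

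- EXACT 3-COVER (X3C): given a set of $3\kappa$ elements and a collection of 3-element subsets, do $\kappa$ of the subsets cover all elements (Garey & Johnson, 1979)?
- VERTEX COVER: does a given graph have a set of at most $\kappa$ vertices that meets every edge (Garey & Johnson, 1979)?
- SAT, restricted to formulas in which every variable occurs at most three times (Tovey, 1984).

We begin with finely graded rules. A few *main* alternatives are placed close together, with many *auxiliary* alternatives on both sides. A voter far to the right always ranks the main alternatives in the same order. As she moves, auxiliary alternatives overtake them at moments that we can choose. This encodes the covering problem. Other voters balance the main alternatives and keep the auxiliary ones behind.

We need three lemmas. The first finds usable positions in the scoring vector.

**Lemma 1** *Fix a finely graded rule. Given integers $q\ge2$ and $\kappa,L\ge1$, we can compute in time polynomial in $q+\kappa+L$ a number $m$, an integer $W\ge q$, a rational $\theta\ge1$, and steps $W<k_1<\cdots<k_L\le m/2-1$ of the vector for $m$ alternatives, such that:*

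*(1) $G:=s(q)-s(W+1)\ge1$, and $\delta_{W+a}\le G/(16q^3)$ for all $1\le a\le q$;*

*(2) consecutive $k_j$ differ by at least $2$, and $\theta\le\delta_{k_j}\le(1+1/\kappa)\theta$ for all $j$.*

*Proof.* Let $\lambda=\lceil\log_2H\rceil+1$ and $J=16q^3\lambda$. Since $\lambda=O(\log m)$, there is a polynomially bounded $m$ for which at least $(J+2)q+2L\kappa\lambda$ steps are at most $m/2-1$. We find it by trying successive values.

Let $k_0$ be the least step that is at least $q$. For $0\le i\le J$, put $W_i=k_0+iq$ and $G_i=s(q)-s(W_i+1)$. At most $(J+2)q$ steps are at most $W_J+q$, so all these positions lie below $m/2$.

We have $G_0\ge1$ and $G_{i+1}-G_i=\sum_{a=1}^q\delta_{W_i+a}$. If (1) failed for each of $W_0,\ldots,W_{J-1}$, then
$$G_J>\left(1+\frac1{16q^3}\right)^{J}\ge2^\lambda>H,$$
which is impossible. Let $W$ be one of these values that satisfies (1).

At least $2L\kappa\lambda$ steps $k$ satisfy $W<k\le m/2-1$. Each of their values $\delta_k$ lies in one of the $\kappa\lambda$ intervals $[(1+1/\kappa)^j,(1+1/\kappa)^{j+1})$ with $0\le j<\kappa\lambda$. Some interval therefore accounts for at least $2L$ steps. Take every second one of them until $L$ are chosen, and let $\theta$ be the least of their values. $\square$

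Next we place the alternatives. Let $m,q,W$ be as in Lemma 1. Suppose that we are given integers $\alpha_{i,a}\le\beta_{i,a}$, for $1\le i\le g$ and $1\le a\le q$, with
$$W<\alpha_{1,q}\le\beta_{1,q}<\alpha_{1,q-1}\le\cdots\le\beta_{1,1}<\alpha_{2,q}\le\cdots\le\beta_{g,1}\le m/2. \tag{1}$$
They prescribe that, across the $i$th interval of voter locations, the $a$th main alternative falls from position $\alpha_{i,a}$ to position $\beta_{i,a}$. Put
$$T_i=4(i+1)3^q,\qquad R_0=W,\qquad R_i=\beta_{i,1}-q\quad(i\ge1),$$
$$u_{i,q}=\alpha_{i,q}-1-R_{i-1},\qquad u_{i,a}=\alpha_{i,a}-1-\beta_{i,a+1}\quad(a<q).$$
By (1), all $u_{i,a}$ are nonnegative.

**Definition 4** *The* layout *for these data consists of the following alternatives. Within each specified open interval, the points are distinct and evenly spaced.*

- *The main alternatives $c_1,\ldots,c_q$, with $c_a$ at $3^a$.*
- *$W$ left auxiliaries in $(-1,0)$.*
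- *Group $0$ of right auxiliaries: $W$ points in $(T_0,T_0+1)$.*
- *Group $i$ of right auxiliaries, for $1\le i\le g$. For each $a$ it contains points $T_i-3^a+o$, which we call* attached *to $c_a$. Of these, $u_{i,a}$ have offset $o\in(-1,0)$. Another $\beta_{i,a}-\alpha_{i,a}$ have offset $o\in(0,1/3)$ if $a=1$, and $o\in(2/3,1)$ if $a>1$.*
- *Further right auxiliaries in $(T_{g+1},T_{g+1}+1)$, bringing the total to $m$.*

By telescoping, groups $0,\ldots,i$ contain $R_i$ alternatives in total. The first four items thus use $q+W+R_g=W+\beta_{g,1}\le m$ alternatives, so the last item is well defined. All coordinates have polynomial bit length.

**Lemma 2** *The layout has the following properties.*

*(1) Let $I_i=[T_i/2,(T_i+1)/2]$, where $1\le i\le g$. A voter in $I_i$ ranks $c_a$ in a position between $\alpha_{i,a}$ and $\beta_{i,a}$. The position is $\alpha_{i,a}$ at the left endpoint and $\beta_{i,a}$ at the right endpoint. If she ranks some $c_a$ with $a>1$ below position $\alpha_{i,a}$, then she ranks $c_1$ in position $\beta_{i,1}$.*

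*(2) For $1\le j\le q$, a voter at $3^j$ has the ranking*
$$c_j\succ\cdots\succ c_1\succ\text{left auxiliaries}\succ c_{j+1}\succ\cdots\succ c_q\succ\text{right auxiliaries}.$$

*(3) For $0\le j<q$, a voter at $y_j=(T_0+3^j+1)/2$ has the ranking*
$$c_q\succ\cdots\succ c_{j+1}\succ\text{group }0\succ c_j\succ\cdots\succ c_1\succ\text{others}.$$

*Proof.* For points $y<y'$, a voter at $x$ prefers $y'$ if $y+y'<2x$, and prefers $y$ if $y+y'>2x$.

For (1), write $2x=T_i+z$ with $0\le z\le1$. The voter ranks $c_q\succ\cdots\succ c_1$ ahead of the left auxiliaries. Right auxiliaries from earlier groups lie below $T_{i-1}+1$, so they precede all main alternatives. Later right auxiliaries lie above $T_{i+1}-3^q-1$, so they follow all main alternatives.

Now compare $c_b$ with a member of group $i$ that is attached to $c_a$ and has offset $o$. The comparison is decided by the sign of $3^b-3^a+o-z$. If $a\ne b$, then $|3^b-3^a|\ge6>|o-z|$. So this auxiliary precedes $c_b$ when $b<a$ and follows it when $b>a$. It precedes $c_a$ when $o<z$ and follows it when $o>z$.

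By the definition of $u_{i,a}$, exactly $\alpha_{i,a}-1$ alternatives precede $c_a$ at $z=0$. As $z$ grows, $c_a$ is overtaken precisely by the $\beta_{i,a}-\alpha_{i,a}$ auxiliaries attached to it with positive offset. For $c_1$ this ends before $z=1/3$, and for the other main alternatives it starts after $z=2/3$. This proves (1), however ties are broken.

For (2), the distances from $3^j$ to $c_j,\ldots,c_1$ increase and are less than $3^j$. The distances to the left auxiliaries lie in $(3^j,3^j+1)$. Every alternative to the right of $c_j$ is at distance at least $2\cdot3^j$.

For (3), a member $T_0+o$ of group $0$ precedes $c_b$ exactly when $o+3^b<3^j+1$, that is, when $b\le j$. It also precedes all left auxiliaries. Every other right auxiliary lies beyond $7\cdot3^q-1>2y_j$, and so follows all main alternatives. $\square$

The third lemma sets the scores. Voters of type (3) create an advantage for each $c_{a+1}$ over $c_a$, and a suitable number of voters of type (2) cancels it. The remaining error is removed one step at a time.

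**Lemma 3** *Take a layout with $m,W,\theta$ as in Lemma 1. Suppose that for each $a$ there are points $x_a,x'_a$ such that moving a voter from $x_a$ to $x'_a$ lowers the score of $c_a$ by an amount in $[1,2\theta]$ and changes the score of no other main alternative.*

*Let $Q$ be a profile of determined voters, let $\tau_1,\ldots,\tau_q$ be rationals, and let $M\ge0$. In time polynomial in $m$, $|Q|$, $M$, $\max_a|\tau_a|$, and the input length, we can construct a profile $P_2$ of determined voters such that the scores $S(\cdot)=s(Q\cup P_2,\cdot)$ satisfy:*

*(1) $|(S(c_a)-\tau_a)-(S(c_b)-\tau_b)|<2\theta$ for all $a,b$;*

*(2) every main alternative has at least $M$ more points than every auxiliary alternative.*

*Proof.* Let $Q'$ consist of $Q$ and $qH$ additional voters at each $x_a$. Let $Z$ consist of one voter at each of $y_0,\ldots,y_{q-1}$ and one voter at $3^q$. For $1\le a<q$, define
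$$e_a=s(Q',c_{a+1})-s(Q',c_a)-(\tau_{a+1}-\tau_a),\qquad \sigma_a=s(Z,c_{a+1})-s(Z,c_a).$$
Put $\Delta=s(1)-s(W+1)$, so that $\Delta\ge G\ge1$.

Every voter in $Z$ ranks $c_{a+1}$ ahead of $c_a$, with both among the first $W+q$ positions. By Lemma 1(1), $s(1)-s(W+q)\le\Delta+G\le2\Delta$. The voter at $y_a$ ranks $c_{a+1}$ among the first $q$ positions and $c_a$ below position $W$. Hence
$$G\le\sigma_a\le2(q+1)\Delta\le4q\Delta.$$

We add $K$ copies of $Z$, where $K$ is the least integer satisfying
$$K\ge2\max_a|e_a|\quad\text{and}\quad K\ge M+|Q'|H+2\max_a|\tau_a|+2\theta.$$

**Balancing.** We next add $n_j$ voters at $3^j$ for $1\le j<q$, at first allowing real values $n_j\ge0$. By Lemma 2(2), such a voter ranks $c_a$ in position $j-a+1$ if $a\le j$, and in position $W+a$ otherwise. The numbers $S(c_a)-\tau_a$ are therefore all equal exactly when, for every $1\le a<q$,
$$e_a+K\sigma_a+\sum_{j>a}n_j\delta_{j-a}-n_a\big(s(1)-s(W+a+1)\big)-\delta_{W+a}\sum_{j<a}n_j=0.$$
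With $N=\sum_jn_j$, this equation is equivalent to
$$n_a\big(s(1)-s(W+a)\big)=e_a+K\sigma_a-N\delta_{W+a}+\sum_{j>a}n_j(\delta_{j-a}+\delta_{W+a}). \tag{2}$$

Treat $N$ as a parameter in $[0,8q^3K]$. The coefficient on the left of (2) is at least $\Delta$. Thus (2) determines $n_{q-1},\ldots,n_1$, in this order, as affine functions of $N$.

We have $|e_a|\le KG/2$, and Lemma 1(1) gives $N\delta_{W+a}\le KG/2$. Therefore
$$0\le e_a+K\sigma_a-N\delta_{W+a}\le5qK\Delta.$$
The coefficients in the last sum of (2) are nonnegative, and their total is at most
$$s(1)-s(q)+q\cdot\frac{G}{16q^3}\le\Delta.$$
By downward induction, $0\le n_a\le5qK+\max_{j>a}n_j$, where an empty maximum is $0$. It follows that $0\le\sum_jn_j\le5q^3K$.

The affine map $N\mapsto\sum_jn_j$ thus sends $[0,8q^3K]$ into itself, and so it has a fixed point. We compute one by exact rational arithmetic. This gives nonnegative, polynomially bounded $n_j$ that make all $S(c_a)-\tau_a$ equal.

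**Rounding.** Round each $n_j$ down. Every score falls by at most $qH$. Hence all numbers $S(c_a)-\tau_a$ lie within $qH$ of their minimum $\mu$.

For each $a$, move the additional voters from $x_a$ to $x'_a$, one at a time, until $S(c_a)-\tau_a<\mu+2\theta$. Each move lowers this number by at least $1$, so $qH$ voters suffice. Each move lowers it by at most $2\theta$, so it stays at least $\mu$. Let $P_2$ consist of all the added voters at their final locations. Then (1) holds.

**Auxiliary alternatives.** Every voter of type (2) or (3) in Lemma 2 ranks $c_1$ ahead of all left auxiliaries and $c_q$ ahead of all right auxiliaries. A voter at $y_0$ gives $c_1$ at least $G$ more points than any left auxiliary. A voter at $3^q$ gives $c_q$ at least $G$ more points than any right auxiliary.

From these voters, every auxiliary therefore trails $c_1$ or $c_q$ by at least $K$. The other $|Q'|$ voters reduce this margin by at most $|Q'|H$. By (1), the scores of the main alternatives differ by less than $2\max_a|\tau_a|+2\theta$. The choice of $K$ now gives (2). $\square$

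We can now prove the main theorem.

**Theorem 1** *For every finely graded rule and every fixed $d\ge1$, $\mathrm{PW}_d$ and $\mathrm{PcW}_d$ are NP-complete. On the line, this holds even if the intervals of the voters who are not determined are pairwise disjoint and have equal length.*

*Proof.* Given an X3C instance, take five disjoint copies of it. Let $\mathcal V$ be the resulting set of elements, let $S_1,\ldots,S_t$ be the subsets, and let $\kappa=|\mathcal V|/3$. If the original instance has a solution, then $\kappa$ subsets cover $\mathcal V$. Otherwise every cover needs an extra subset in each copy, and so has at least $\kappa+5$ subsets.

**Alternatives:** Let $q=|\mathcal V|+2$ and $g=t+q$. The main alternatives are the distinguished alternative $c=c_1$, a rival $w=c_2$, and the elements of $\mathcal V$, identified with $c_3,\ldots,c_q$. Apply Lemma 1 with $L=gq(\kappa+5)$.

Give each pair $(i,a)$ a *length* as follows.

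- For $i\le t$, the length is $1$ if $c_a=c$, is $\kappa+5$ if $c_a\in S_i$, and is $0$ otherwise.
- For $i=t+b$, the length is $1$ if $a=b$, and is $0$ otherwise.

Process the pairs in the order $(1,q),\ldots,(1,1),(2,q),\ldots,(g,1)$. A pair of length $\ell\ge1$ takes the next $\ell$ unused steps from $k_1,\ldots,k_L$. We let $\alpha_{i,a}$ be the first of them and $\beta_{i,a}$ be the last plus one. A pair of length $0$ takes the next unused step as both $\alpha_{i,a}$ and $\beta_{i,a}$. Since consecutive $k_j$ differ by at least $2$, the inequalities (1) hold. We use the resulting layout.

When a voter crosses $I_i$ from left to right, $c_a$ loses at least $\ell\theta$ points, where $\ell$ is the length of $(i,a)$. It loses nothing if $\ell=0$, and at most $(1+1/\kappa)\theta$ if $\ell=1$.

**First part $P_1$ of the profile:** For each $i\le t$, there is one voter with interval $I_i$.

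**Second part $P_2$ of the profile:** Let $Q$ be the completion of $P_1$ in which all voters are at their left endpoints. Let $x_a,x'_a$ be the left and right endpoints of $I_{t+a}$. Apply Lemma 3 with $M=2tH+1$ and the targets
$$\tau_c=0,\qquad\tau_w=-(\kappa+3)\theta,\qquad\tau_v=2\theta\quad(v\in\mathcal V).$$
The scores in $Q\cup P_2$ then satisfy
$$(\kappa+1)\theta<S(c)-S(w)<(\kappa+5)\theta,\qquad 0<S(v)-S(c)<4\theta\quad(v\in\mathcal V). \tag{3}$$
Moving the voters of $P_1$ changes any score difference by at most $2tH$. So $c$ is ahead of all auxiliary alternatives in every completion. The construction takes polynomial time.

Suppose that $\kappa$ subsets cover $\mathcal V$. Put their voters at the right endpoints, and leave the other voters of $P_1$ at the left endpoints. Then $c$ loses at most $(\kappa+1)\theta$ points, each element loses at least $(\kappa+5)\theta$ points, and $w$ loses nothing. By (3), $c$ is the unique winner.

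Conversely, suppose that $c$ is a co-winner in some completion. By Lemma 2(1), no main alternative has gained points relative to $Q\cup P_2$, and the score of $w$ is unchanged. By (3), every element must have lost points.

Let $F$ be the set of indices $i$ whose voter gives some element fewer points than she does at her left endpoint. Only elements of $S_i$ can lose points in $I_i$, so the subsets $S_i$ with $i\in F$ cover $\mathcal V$. By Lemma 2(1), $c$ loses at least $\theta$ points from each voter in $F$. Since $c$ has not fallen behind $w$, (3) gives $|F|<\kappa+5$. Hence the X3C instance has a solution. $\square$

The next two corollaries follow by checking Definition 1.

**Corollary 1** *$\mathrm{PW}_1$ and $\mathrm{PcW}_1$ are NP-complete for Borda, for Dowdall, and for every strictly decreasing rule of polynomial spread. They are also NP-complete for $k(m)$-truncated Borda whenever $k(m)\ge m^\varepsilon$ for a fixed $\varepsilon>0$.*

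**Corollary 2** *Fix a rational $0<\gamma<1$, and let $s(j)=\min\{m-j,\lfloor\gamma m\rfloor\}$. If $\gamma>1/2$, then $\mathrm{PW}_1$ and $\mathrm{PcW}_1$ are NP-complete.*

For $\gamma<1/2$, the rule in Corollary 2 is a weighted veto rule, and $\mathrm{PcW}_1$ is in P (Imber et al., 2024). So the fraction one half in Definition 1 cannot be increased unless P = NP.

Theorem 1 needs many score values. We next show by a different construction that, unless P = NP, the algorithm for two values does not extend to three.

**Theorem 2** *Fix $\varepsilon>0$, and let $k=k(m)$ satisfy $m^\varepsilon\le k\le m^{1-\varepsilon}$ for all large $m$. For the rule $(2,2,1,\ldots,1,0,\ldots,0)$ with $k$ nonzero entries, $\mathrm{PW}_1$ and $\mathrm{PcW}_1$ are NP-complete, even if every voter has at most three possible score vectors.*

*Proof.* We reduce from VERTEX COVER. Let the graph have vertices $1,\ldots,n$ and $t\ge1$ edges, and let $\kappa\le n$ be the size bound. Choose a polynomially bounded $m$ with $k\ge2n+2$ and $m/k\ge2t+3$.

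**Alternatives:** The alternatives are $1,\ldots,m$, with $a$ placed at $3^a$.

All midpoints between alternatives are distinct. As a voter moves right, alternative $a$ overtakes $1,2,\ldots,a-1$ in this order, after which $a+1$ starts to do the same. When $a$ overtakes $a-j$, the two exchange positions $j$ and $j+1$. This changes the scores only if $j=k$ or $j=2$, and then one point passes from $a-j$ to $a$.

For $a\ge k$, let $A_a$ be the score vector of the ranking $a\succ a-1\succ\cdots\succ1\succ a+1\succ\cdots\succ m$. For $a>k$, obtain $B_a$ from $A_{a-1}$ by passing one point from $a-k$ to $a$. The voter goes through the vectors $A_k,B_{k+1},A_{k+1},\ldots,B_m,A_m$ in order. Any consecutive run of them is exactly the set of score vectors of some interval.

Write $(r,j)$ for the alternative $rk+j$, where $0\le j<k$, and picture it in row $r$ and column $j$. We use three kinds of voters. Each gives a fixed nonnegative vector of points, together with one or two movable points that we call *tokens*.

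- A *vertical edge* has the vectors $A_{a-1},B_a$. Its token goes up to $a-k$ or down to $a$.
- A *horizontal edge* has the vectors $B_a,A_a$. Its token goes left to $a-2$ or right to $a$.
- A *coupled pair* has the vectors $B_a,A_a,B_{a+1}$. It acts as the horizontal edge from $a-2$ to $a$ together with the vertical edge from $a+1-k$ to $a+1$. There is one restriction: if the vertical token goes down, the horizontal token must go right.

**First part $P_1$ of the profile:**

- For each vertex $i$, join $(1,2i+1),(2,2i+1),\ldots,(2t+1,2i+1)$ by a path of vertical edges.
- In each row $r$ with $2\le r\le2t+1$, join $(r,0),(r,2),\ldots,(r,2n)$ by a path of horizontal edges.
- If the $h$th edge of the graph is $\{u,v\}$, assign row $2h$ to $u$ and row $2h+1$ to $v$. Join $(2h,2n)$ and $(2h+1,2n)$ by a vertical edge.
- If row $r$ is assigned to $i$, use a single coupled pair for the horizontal edge ending at $(r,2i)$ and the vertical edge ending at $(r,2i+1)$.
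- For each $i<n$, join $(1,2i+1)$ and $(1,2i+3)$ by $n$ parallel horizontal edges.

The *capacity* of $(1,2i+1)$ is $n$ for $i<n$, and is $\kappa$ for $i=n$. Every other endpoint of an edge has capacity $1$, and all remaining alternatives have capacity $0$. The distinguished alternative is $c=(1,0)$, which never receives a token.

**Second part $P_2$ of the profile:** Call $b$ *interior* if $k\le b\le m-k$. Both $c$ and all endpoints of edges are interior. Let $f(b)$ be the number of points other than tokens that $b$ receives from $P_1$. Put $D_b=f(b)+\operatorname{cap}(b)$. Let $D$ be the sum of $D_b$ over the interior alternatives, and let $N=D+2|P_1|+1$.

Start with $N$ determined voters with vector $A_a$ for each $k\le a<m$. They give $N(k+2)$ points to each interior alternative and at most $N(k+1)$ points to each other alternative.

To lower an interior alternative $b$ by one point, move one voter from $A_{b+jk-1}$ to $B_{b+jk}$ for every $j\ge1$ with $b+jk\le m$. The net effect is to pass one point from $b$ to an alternative greater than $m-k$. Do this $D_b$ times for each interior $b$. Since $N\ge D$, there are enough voters.

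Apart from tokens, each interior $b$ now has exactly $N(k+2)-\operatorname{cap}(b)$ points. Each other alternative has at most $N(k+1)+D+2|P_1|<N(k+2)$ points in total. Thus $c$ is a co-winner exactly when no alternative receives more tokens than its capacity. For $\mathrm{PW}_1$, we increase $D_b$ by one for every interior $b\ne c$ before defining $D$ and $N$.

Suppose that the capacities are respected. Let $X$ be the set of vertices $i$ whose topmost vertical token goes up. Row $1$ has total capacity $n(n-1)+\kappa$ and receives $n(n-1)$ horizontal tokens, so $|X|\le\kappa$.

If $i\notin X$, the capacities force every token in column $2i+1$ down. In each row $r$ assigned to $i$, the coupled token then goes right. So do all later tokens on the horizontal path, and $(r,2n)$ is full. If neither endpoint of the $h$th edge were in $X$, the token between $(2h,2n)$ and $(2h+1,2n)$ would exceed a capacity. Hence $X$ is a vertex cover.

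Conversely, let $X$ be a vertex cover with $|X|\le\kappa$. For $i\in X$, send the tokens of column $2i+1$ up and the tokens on the horizontal paths assigned to $i$ left. For $i\notin X$, send them down and right. All couplings are respected. Send the token between $(2h,2n)$ and $(2h+1,2n)$ to a row assigned to a member of $X$.

In row $1$, send exactly $|X\cap\{1,\ldots,i\}|$ of the $n$ tokens between $(1,2i+1)$ and $(1,2i+3)$ to the right. Then $(1,2i+1)$ receives $n$ tokens for $i<n$, and $|X|$ tokens for $i=n$. All capacities are respected. $\square$

Finally, we turn to the plane.

**Theorem 3** *For 2-approval and every fixed $d\ge2$, $\mathrm{PW}_d$ and $\mathrm{PcW}_d$ are NP-complete, even if every box is a point or an axis-parallel segment.*

*Proof.* Take a formula with variables $x_1,\ldots,x_n$ and $t$ clauses, in which each variable occurs at most three times. Remove tautological clauses and repeated literals, repeatedly eliminate variables that occur with only one sign, and negate variables where needed. We may then assume that each variable occurs negatively in exactly one clause and positively in one or two clauses.

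**Alternatives:** Let $X_j=2(n+1)j$. Let $Y_i=X_j+2i$, where $j$ is the first clause containing $x_i$ positively. A *site* is an integer point of $[0,X_{t+1}]\times[0,4n+2]$. For each $i$, the following sites are *free*:

- the *variable site* $(Y_i,4i)$;
- the *relay site* $(Y_i,4i+2)$;
- a *literal site* $(X_j,4i)$ for each clause $j$ containing $x_i$;
- a *literal site* $(X_j,4i+2)$ for the clause $j$ containing $\neg x_i$.

All other sites are *blocked*. Free sites have even coordinates, so no two are adjacent.

Let $\eta=1/100$. The $i$th variable site carries alternatives $p_i^1,p_i^2,p_i^3,p_i^4$ at horizontal offsets $-3\eta,-\eta,\eta,3\eta$. Every other site carries two alternatives at horizontal offsets $\pm\eta$. The distinguished alternative $c$ is at $(-3,-3)$, and a companion is at $(-3+\eta,-3)$.

**First part $P_1$ of the profile:** Clause $j$ has a voter with the segment $\{X_j\}\times[0,4n+2]$. Variable $x_i$ has the following voters.

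- One has the segment from its first positive literal site to $(Y_i-2\eta,4i)$.
- If there is a second positive literal site, one has the segment from $(Y_i+2\eta,4i)$ to that site.
- One has the vertical segment from the variable site to the relay site.
- One has the segment from the relay site to the negative literal site.

**Second part $P_2$ of the profile:** There is one determined voter at each blocked site and one at $(-3,-3)$.

Each determined voter approves the two alternatives at her site or, in the last case, $c$ and its companion. A voter of $P_1$ moves along a grid line, so both alternatives that she approves are within distance $1/2+3\eta$ of her. They belong to one site on that line, or to two adjacent sites on it. In particular, $c$ always has score $1$.

It follows that $c$ is a co-winner exactly when the voters of $P_1$ approve pairwise disjoint pairs, each taken from a single free site. Their options are as follows, and each option is attained at some point of the segment.

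- A clause voter takes one of the literal sites of her clause.
- The voter for the first positive occurrence takes its literal site or $\{p_i^1,p_i^2\}$.
- The voter for the second positive occurrence takes its literal site or $\{p_i^3,p_i^4\}$.
- The vertical voter takes $\{p_i^2,p_i^3\}$ or the relay site.
- The remaining voter takes the relay site or the negative literal site.

Suppose that the formula has a satisfying assignment. For a true variable, let its voters take the outer pairs, the relay site, and the negative literal site. For a false variable, let them take the positive literal sites, the middle pair, and the relay site. The sites of all true literals remain available, and each clause voter takes one.

Conversely, suppose that the pairs are disjoint. Set $x_i$ to false exactly when its vertical voter takes $\{p_i^2,p_i^3\}$. If a clause voter takes a positive literal site of $x_i$, then an outer pair is in use, so $x_i$ is true. If she takes the negative literal site, then the relay site is used by the horizontal voter, so $x_i$ is false. Every clause is therefore satisfied.

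For $\mathrm{PW}_2$, add a second companion at $(-3-\eta,-3)$, and replace the voter at $(-3,-3)$ by one voter at each companion. Then $c$ has score $2$ and each companion has score $1$. So $c$ is the unique winner under the same condition as before. $\square$

## 5. Conclusion and Future Work

Restricting an electorate to a line does not make possible winners easy to find. The problem is NP-complete for Borda, for every finely graded rule, and for some rules with only three score values. Together with the results of Imber et al. (2024), Theorem 3 also shows that, for fixed $k$ and $d$, the co-winner problem for $k$-approval is in P if $k=1$ or $d=1$, and is NP-complete otherwise.

These results do not give a full dichotomy on the line. Among the cases that remain are rules whose number of nonzero scores grows but is subpolynomial, most rules with a bounded number of values, and rules of exponential spread. Our constructions on the line also use coordinates of exponential magnitude, although of polynomial bit length. It would be interesting to know the complexity when the alternatives are equally spaced.

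## References

Baumeister, D., & Rothe, J. (2012). Taking the final step to a full dichotomy of the possible winner problem in pure scoring rules. *Information Processing Letters, 112*(5), 186–190.

Betzler, N., & Dorn, B. (2010). Towards a dichotomy for the possible winner problem in elections based on scoring rules. *Journal of Computer and System Sciences, 76*(8), 812–836.

Faliszewski, P., Hemaspaandra, E., Hemaspaandra, L. A., & Rothe, J. (2011). The shield that never was: Societies with single-peaked preferences are more open to manipulation and control. *Information and Computation, 209*(2), 89–107.

Garey, M. R., & Johnson, D. S. (1979). *Computers and Intractability*. W. H. Freeman.

Imber, A., Israel, J., Brill, M., Shachnai, H., & Kimelfeld, B. (2024). Spatial voting with incomplete voter information. In *Proceedings of AAAI-24*. arXiv:2302.08929.

Konczak, K., & Lang, J. (2005). Voting procedures with incomplete preferences. In *IJCAI-05 Multidisciplinary Workshop on Advances in Preference Handling*.

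Le, V. B., & Pfender, F. (2014). Complexity results for rainbow matchings. *Theoretical Computer Science, 524*, 27–33.

Shachnai, H., Shavitt, R., & Wiese, A. (2025). Finding possible winners in spatial voting with incomplete information. In *Proceedings of IJCAI-25*, 4048–4056. arXiv:2505.12451.

Tovey, C. A. (1984). A simplified NP-complete satisfiability problem. *Discrete Applied Mathematics, 8*(1), 85–89.

Xia, L., & Conitzer, V. (2011). Determining possible and necessary winners under common voting rules given partial orders. *Journal of Artificial Intelligence Research, 41*, 25–67.

Yang, Y. (2017). On the complexity of Borda control in single-peaked elections. In *Proceedings of AAMAS-17*.
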